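\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\vrel}{v_{\rm rel}}
\newcommand{\svA}{\langle\sigma v\rangle_{\rm AMS}}
\newcommand{\svs}{(\sigma v)_{\rm sat}}

\title{Self-limiting late decays of thermal dark matter as an explanation of the AMS-02 positron excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AMS-02 positron excess could come from a dark matter (DM) species that is produced after recombination by the decay of a thermal relic. Late production evades the CMB bound on annihilation. However, the signal still grows as the square of the density, which exposes it to gamma-ray limits from the Galactic Center and from substructure. We show that this scaling can be removed. If the relic is long-lived and its daughters deplete one another by forward scattering, the daughter population limits itself. For an isotropic distribution in any static potential, we prove that the local depletion rate is at most twice the local production rate, and that this constant is optimal. We also prove a lower bound on the rate at the Sun. For a fixed local positron source and a cusp $\rho\propto r^{-1}$ ($r^{-1.2}$), the inner 100~pc are then at least 50 (170) times fainter than for ordinary annihilation. The cosmic energy release is at most about twice that of decaying DM, whatever the substructure. A perturbative toy model realizes the scenario with a thermal relic density and satisfies the CMB bounds. It suppresses dwarf galaxy signals by an estimated factor of a few hundred, and has five times the mass splitting of the original late-decay scenario. The high-latitude emission of the smooth Galactic halo is not reduced.
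\end{abstract}

\section{Introduction and motivation}
\label{sec:intro}

PAMELA and AMS-02 observe more cosmic-ray positrons above 10~GeV than secondary production predicts~\cite{pamela,ams}. Pulsars may be responsible. If annihilating dark matter (DM) is responsible instead, its cross-section must be about two hundred times the thermal value. A constant cross-section of that size conflicts with both the relic density and the cosmic microwave background (CMB)~\cite{planck}.

Buch, Ralegankar and Rentala~\cite{brr} resolved both conflicts with late-decaying two-component DM (LD2DM). A thermal relic $\chi_1$ decays after recombination into a slightly lighter, strongly annihilating particle $\chi_2$. They found that the lifetime must exceed about $10^{13}$~s, and that the recoil must be below 40~km/s for lifetimes under 10~Gyr. Related uses of a decaying partner appear in Refs.~\cite{fairbairn,choquette,deramo,hoskinson}. Once the decays are over, $\chi_2$ gives the same gamma-ray signals as a WIMP with the same large cross-section.

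Other proposals reduce some of these signals. Velocity-dependent annihilation can explain the excess while satisfying the relic, CMB and dwarf galaxy bounds~\cite{das,ding}. The analysis of Ref.~\cite{ding} explicitly leaves aside the Galactic Center and the isotropic gamma-ray background. Dwarf signals can also be suppressed by an excitation threshold~\cite{berlin}, or by a recoil that ejects the annihilating particles~\cite{hardy,clark}. We borrow the recoil mechanism from Hardy, Lasenby and Unwin~\cite{hardy}, who studied slow decays of asymmetric DM in the regime where few daughters ever annihilate. Long-lived mediators~\cite{rothstein} displace the central emission without lowering the annihilation rate. None of these mechanisms places a ceiling on the emission per unit DM mass in a dense Galactic cusp.

Here we show that late decays can provide such a ceiling. In a region where daughters are removed as fast as they are made, the signal is set by the supply, which is linear in the density. In a dilute region it remains quadratic. With the crossover near the solar density, the emission resembles decay toward the Galactic Center and annihilation in halo outskirts. In each case this is the fainter of the two behaviors.

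Sec.~\ref{sec:constraints} lists the constraints and Sec.~\ref{sec:beyond} explains the idea. Sec.~\ref{sec:scenario} gives a toy model, the bounds on the halo emission, and their consequences. Sec.~\ref{sec:particle} checks the consistency of the model, and Sec.~\ref{sec:summary} summarizes the results and their limits. The halo integrals are in the Appendices. All numbers are evaluated from the formulae given, with $\hbar=c=1$.

\section{Constraints on an annihilation origin of the excess}
\label{sec:constraints}

We take the positron fit from Ref.~\cite{ding}. For self-conjugate DM annihilating to $4\mu$ through a 1~GeV scalar, with median propagation parameters, it gives
\begin{equation}
m=1.2~{\rm TeV},\qquad \svA=4.1\times10^{-24}~{\rm cm^3/s},\qquad \chi^2/{\rm dof}=31/32 .
\label{eq:fit}
\end{equation}
The fit assumes $\rho_\odot=0.43~{\rm GeV/cm^3}$ at $r_\odot=8.5$~kpc. Energetic positrons reach us from within a few kpc, so Eq.~\eqref{eq:fit} mainly fixes the local event rate,
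\begin{equation}
Q_\odot=\tfrac12\svA\,n_\odot^2,\qquad n_\odot=\rho_\odot/m=3.6\times10^{-4}~{\rm cm^{-3}} .
\label{eq:local}
\end{equation}
We compare all models at this fixed $Q_\odot$. The \emph{reference WIMP} has $Q=Q_\odot(\rho/\rho_\odot)^2$ and describes present-day LD2DM. The \emph{reference decaying DM} has $Q=Q_\odot\rho/\rho_\odot$.

\textbf{Astrophysical constraints:} Gamma-ray limits from the inner Galaxy are strong for a cuspy halo~\cite{hess}, and have long pushed annihilation fits toward cored profiles~\cite{cps}. Dwarf galaxies are marginally compatible with Eq.~\eqref{eq:fit}~\cite{ding}. The extragalactic background disfavors both reference models~\cite{liu}, and for annihilation it depends on a substructure boost that is uncertain by orders of magnitude. The Galactic halo also contributes at high latitude, and this has been argued to be a severe constraint by itself~\cite{laletin}.

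\textbf{Cosmological constraints:} Planck requires $f_{\rm eff}\langle\sigma v\rangle/m<3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$, where $f_{\rm eff}<1$ is the deposition efficiency~\cite{planck}. For decays to electromagnetic final states, the CMB limit on the lifetime is of order $10^{24}$--$10^{25}$~s~\cite{slatyerwu}.

\section{Beyond the density-squared law}
\label{sec:beyond}

Let the parent decay rate $\Gamma$ satisfy $\Gamma t\ll1$, where $t$ is the age of the halo. Suppose that daughters are removed in pairs with rate coefficient $\kappa$. If the particles did not move, we would have
\begin{equation}
\dot n_2=\Gamma n_1-\kappa n_2^2
\qquad\Longrightarrow\qquad
\kappa n_2^2=\Gamma n_1\tanh^2\!\big(t\sqrt{\kappa\Gamma n_1}\big).
\label{eq:onezone}
\end{equation}
This is the equation familiar from WIMP capture in the Sun~\cite{griest}. The removal rate is quadratic in $n_1$ at low density and linear at high density. The crossover differs from the annihilation plateau of a black hole spike~\cite{gondolo}, since the daughters are continually replenished and carry little of the mass.

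Two problems stand in the way of using Eq.~\eqref{eq:onezone}. First, a crossover near the Sun needs $\kappa\sim(\Gamma t^2n_\odot)^{-1}\sim10^{-13}~{\rm cm^3/s}$ for the lifetimes used below. This is six orders of magnitude above the $s$-wave unitarity limit, so ordinary annihilation cannot be the sink. Second, DM particles do move. Daughters made in the dilute outer halo pass through the center, so a local balance need not hold.

Both problems are solved if the sink is forward scattering into a short-lived state. Many partial waves then contribute, and the rate is proportional to $1/\vrel$. We will see that this particular velocity dependence also lets us bound the full kinetic equation.

\section{The self-limiting LD2DM scenario}
\label{sec:scenario}

The scenario has three ingredients:
\begin{enumerate}
\item A thermal relic decays at rate $\Gamma$ and gives its daughter a recoil speed $v_k=\Delta m/m$.
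\item Pairs of daughters are removed with $\sigma \vrel=k/\vrel$, where $k$ is a constant.
\item A small fraction $B$ of these reactions are annihilations to $4\mu$. The rest are invisible.
\end{enumerate}

\subsection{A toy model and its history}
\label{sec:toy}

We use four Majorana fermions: the parent $\chi_1$, the daughter $\chi_2$, a degenerate partner $\chi_2'$, and a sterile state $\chi_3$. Their masses are
\[
m_1=m+\Delta m,\qquad m_2\simeq m_2'=m,\qquad m_3=m-\Delta m .
\]
There are two real scalars, the dark radiation $\phi$ and the mediator $s$. The fields $\chi_1$, $\chi_2'$ and $\phi$ are odd under a $\mathbb Z_2$ symmetry. The interactions are
\begin{equation}
\begin{split}
\mathcal L_{\rm int}={}&\frac1\Lambda\,\bar\chi_1i\gamma_5\chi_1\,\phi^2
-\phi\,\big(y\,\bar\chi_1\chi_2+h\,\bar\chi_2\chi_2'+y'\,\bar\chi_2'\chi_3\big)\\
&-\frac g2\,s\sum_{\chi=\chi_2,\chi_2'}\bar\chi(1+i\gamma_5)\chi-g_\mu\,s\,\bar\mu\mu .
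\end{split}
\end{equation}
A small Higgs-portal coupling keeps $\phi$ in equilibrium at early times. We write $\alpha=g^2/4\pi$ and $\alpha_h=h^2/4\pi$.

\textbf{The parent.} As in Ref.~\cite{brr}, $\chi_1$ freezes out into dark radiation. Its $s$-wave cross-section is $1/(2\pi\Lambda^2)$, which takes the thermal value $2.2\times10^{-26}~{\rm cm^3/s}$~\cite{steigman} for $\Lambda\simeq9$~TeV. The decays $\chi_1\to\chi_2\phi$ and $\chi_2'\to\chi_3\phi$ have widths
\[
\Gamma=\frac{y^2\Delta m}{2\pi},\qquad \Gamma'=\frac{y'^2\Delta m}{2\pi}.
\]
We take $\Gamma^{-1}=150$~Gyr, $\Gamma'^{-1}=1$~Myr and $v_k=200$~km/s. This corresponds to $\Delta m=0.8$~GeV, $y=1\times10^{-21}$ and $y'=4\times10^{-19}$. The decays change the total DM mass negligibly, so the thermal relic density is preserved.

\textbf{The sink.} Exchange of $\phi$ drives $\chi_2\chi_2\to\chi_2'\chi_2'$. For $\alpha_h\ll\vrel$ the Born approximation applies. Each forward peak has $d\sigma/d\Omega=m^2\alpha_h^2/(q^2+m_\phi^2)^2$, where $q$ is the momentum transfer. For $m_\phi\ll m\vrel$, integration over angles gives
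\begin{equation}
\sigma\vrel=\frac{k}{\vrel},\qquad k=\frac{4\pi\alpha_h^2}{m_\phi^2}.
\label{eq:k}
\end{equation}
Each $\chi_2'$ then decays to the inert $\chi_3$, so the reaction is irreversible. The mechanism is modeled on the collisional quenching of metastable $2s$ hydrogen through the $2p$ level.

\textbf{The signal.} The process $\chi_2\chi_2\to ss\to4\mu$ has a tree-level $s$-wave cross-section $(\sigma v)_0=2\pi\alpha^2/m^2$. With the Sommerfeld factor in the Hulth\'en approximation~\cite{kahlhoefer},
\begin{equation}
\sigma_{4\mu}\vrel=\frac{4\pi^2\alpha^3}{m^2\vrel}\,\frac{\sinh w}{\cosh w-\cos\theta},
\qquad w=\frac{6m\vrel}{\pi m_s},\qquad \theta^2=\frac{24\alpha m}{m_s}-w^2 .
\label{eq:somm}
\end{equation}
We take $m_s\simeq1$~GeV at a non-resonant point, $\cos\theta\simeq0$. The last factor is then $\tanh w\le1$, and it averages to about $0.94$ at the Sun. Neglecting this 6\% correction in the Milky Way, the branching fraction is the constant
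\begin{equation}
B=\frac{4\pi^2\alpha^3}{m^2k}.
\label{eq:B}
\end{equation}
At low velocity, Eq.~\eqref{eq:somm} saturates at $\svs=(12\alpha m/m_s)(\sigma v)_0$.

\subsection{The daughter abundance in a halo}
\label{sec:abundance}

Consider a static potential $\Phi(\mathbf x)$, not necessarily spherical, and let $E=v^2/2+\Phi$. We work at leading order in $\Gamma t$, so the parent distribution is constant. Orbital times are much shorter than reaction times. We assume that the bound daughters are isotropic and phase mixed, with distribution $f(E,t)$ and $f(E,0)=0$. Writing $\langle\cdot\rangle_E$ for the phase-space average at fixed energy, the kinetic equation is
\begin{equation}
\partial_tf=\Gamma S(E)-\langle\nu\rangle_E\,f,
\qquad
\nu(\mathbf x,v)=k\int d^3v'\,\frac{f(E',t)}{|\mathbf v-\mathbf v'|}.
\label{eq:kinetic}
\end{equation}
Here $S\ge0$ is the parent distribution, displaced by the recoil and averaged at fixed energy. The number of daughters removed per unit volume and time is $R=\int d^3v\,\nu f$. The visible event rate is $Q=BR/2$.

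Let $n_S=\int d^3v\,S$, so that $\Gamma n_S$ is the local production rate after phase mixing. Define the saturation parameter
\begin{equation}
X(\mathbf x)=\Gamma t^2\,k\,n_S\,\langle\vrel^{-1}\rangle_S ,
\end{equation}
where the average is over pairs drawn from $S$ at the point $\mathbf x$.

\begin{proposition}
\label{prop:upper}
For every potential and every source $S$, the solution of Eq.~\eqref{eq:kinetic} satisfies, at every point and time,
\begin{equation}
R\;\le\;2\,\Gamma n_S\tanh^2\!\sqrt{X/2}\;\le\;\Gamma n_S\min\{X,\,2\}.
\label{eq:ceiling}
\end{equation}
\end{proposition}

\begin{proof}
Let $G(E,t)=\int_E f(E',t)\,dE'$, with the integral running up to the escape energy, and define $G_S$ from $S$ in the same way. At fixed $\mathbf x$, regard $G$ as a function of $v$. Then $\partial_vG=-vf$.

The kernel in Eq.~\eqref{eq:kinetic} is a Coulomb potential in velocity space. Newton's shell theorem, followed by an integration by parts, gives
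\begin{equation}
\nu=4\pi k\left[\frac1v\int_0^v f\,v'^2dv'+\int_v f\,v'dv'\right]=\frac{4\pi k}{v}\int_0^vG\,dv' .
\label{eq:shell}
\end{equation}
Two further integrations by parts give
\begin{equation}
n_2=4\pi\int G\,dv,\qquad R=4\pi\int\nu f\,v^2dv=16\pi^2k\int G^2\,dv .
\label{eq:moments}
\end{equation}

Since $G$ decreases with $v$, Eq.~\eqref{eq:shell} implies $\nu\ge4\pi k\,G(E,t)$. The right-hand side depends only on the energy, so the inequality survives the average $\langle\cdot\rangle_E$. We now integrate Eq.~\eqref{eq:kinetic} over energies above $E$ and use $\int_EGf\,dE'=G^2/2$. The result is a closed inequality at each energy,
\begin{equation}
\partial_tG\le\Gamma G_S-2\pi k\,G^2 .
\end{equation}
Comparison with the solution of the corresponding Riccati equation gives
\begin{equation}
G^2\le\frac{\Gamma G_S}{2\pi k}\tanh^2\!\sqrt u,\qquad u\equiv2\pi k\,\Gamma t^2G_S .
\label{eq:Gbound}
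\end{equation}
Inserting this in Eq.~\eqref{eq:moments}, we obtain $R\le8\pi\Gamma\int G_S\tanh^2\!\sqrt u\;dv$.

Eq.~\eqref{eq:moments} applied to $S$ reads $n_S=4\pi\int G_S\,dv$ and $kn_S^2\langle\vrel^{-1}\rangle_S=16\pi^2k\int G_S^2\,dv$. Hence $4\pi G_S\,dv/n_S$ is a probability measure, under which $u$ has mean $X/2$. The function $\tanh^2\!\sqrt u$ is concave, because its derivative $(\tanh\sqrt u/\sqrt u)\,{\rm sech}^2\sqrt u$ is decreasing. Jensen's inequality gives the first bound in Eq.~\eqref{eq:ceiling}. The second follows from $\tanh x\le\min\{x,1\}$.
\end{proof}

Orbital motion therefore raises the emission by at most a factor of two above local balance, however dense the region is.

To normalize the signal we also need a lower bound at the Sun. For this we model the Milky Way by a flat rotation curve and a power-law cusp,
\begin{equation}
\Phi=v_c^2\ln r,\qquad f_1\propto e^{-\gamma E/v_c^2},\qquad \rho\propto r^{-\gamma},\qquad 0<\gamma<3 .
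\label{eq:halo}
\end{equation}
The potential includes the baryons. The parent velocities are Maxwellian with dispersion $\sigma_v^2=v_c^2/\gamma$, so that $\langle\vrel^{-1}\rangle=1/(\sqrt\pi\,\sigma_v)$.

\begin{proposition}
\label{prop:lower}
In the halo of Eq.~\eqref{eq:halo}:
\begin{enumerate}
\item[(a)] The source is $S=\eta f_1$, with $\eta=\exp[-\gamma(3-\gamma)v_k^2/6v_c^2]$.
\item[(b)] At every point and time, $R\ge\Gamma n_S\,X\,e^{-X/X_*}$, where $X_*=\sqrt3\,(3-\gamma)/2$.
\item[(c)] At every point, $\liminf_{t\to\infty}R\ge2(1-\gamma/6)^2\,\Gamma n_S$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:halo}. Part (a) shows that the recoil alone does not flatten the cusp in this potential. Part (c) shows that the saturated emission is indeed linear in $\rho$. Taking $\gamma\to0$, it also shows that the constant 2 in Eq.~\eqref{eq:ceiling} cannot be improved.

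In this halo $X=X_\odot\,\rho/\rho_\odot$. Dividing Eq.~\eqref{eq:ceiling} by the bound (b) at the Sun gives our main result:
\begin{equation}
\boxed{\;\frac{Q(r)}{Q_\odot}\le e^{X_\odot/X_*}\,
\min\left\{\frac{\rho^2}{\rho_\odot^2},\;\frac{2}{X_\odot}\frac{\rho}{\rho_\odot}\right\}.\;}
\label{eq:main}
\end{equation}
Up to a factor of order one, the emission lies below that of \emph{both} reference models at every radius. We set $X_\odot=X_*$, which minimizes the coefficient of the linear term. The coefficient is then $2e/X_*$, equal to $3.14$ for $\gamma=1$ and $3.49$ for $\gamma=1.2$. This choice is not a tuning, since changing $X_\odot$ by a factor of two in either direction raises the coefficient by less than 40\%.

We can now fix the remaining parameters. Take $\gamma=1$, $v_c=230$~km/s and $t=10$~Gyr, so that $\eta=0.78$. The condition $X_\odot=\sqrt3$ gives
\begin{equation}
k\langle\vrel^{-1}\rangle=3.0\times10^{-13}~{\rm cm^3/s},\qquad k=34~{\rm GeV^{-2}} .
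\end{equation}
By Eq.~\eqref{eq:k}, this is obtained with $m_\phi=0.1$~eV and $\alpha_h=1.7\times10^{-10}$. The two propositions confine the local efficiency $\epsilon_\odot\equiv R/\Gamma n_S$ to the range $0.63<\epsilon_\odot<1.07$. Matching Eq.~\eqref{eq:local} and using Eq.~\eqref{eq:B}, we find
\begin{equation}
B=\frac{\svA\,n_\odot}{\Gamma\eta\,\epsilon_\odot}=(0.8\text{--}1.4)\times10^{-8},
\qquad \alpha=0.22\text{--}0.27 .
\label{eq:bench}
\end{equation}
For $\alpha=0.25$ we have $(\sigma v)_0=3.2\times10^{-24}~{\rm cm^3/s}$ and $\svs\simeq1\times10^{-20}~{\rm cm^3/s}$.

The model also has a small primordial population of daughters. The Coulomb Sommerfeld factor exceeds $2\pi\alpha/\vrel$, which enhances the freeze-out integral by at least $4\alpha\sqrt{\pi x_f}\simeq10$ for $x_f=m/T_f\simeq30$. Each of $\chi_2$ and $\chi_2'$ therefore freezes out with a fraction
\begin{equation}
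f_0\sim\frac{2.2\times10^{-26}~{\rm cm^3/s}}{10\,(\sigma v)_0}\lesssim10^{-3}
\end{equation}
of the DM density. This is about thirty times smaller than the decay-fed population at the Sun, so we neglected it above. Even if these particles are never quenched, their present signal is only
\begin{equation}
f_0^2\,\svs/\svA\lesssim3\times10^{-3}
\label{eq:primordial}
\end{equation}
times that of the reference WIMP, in any environment.

\subsection{Constraints on the self-limiting scenario}

\subsubsection{The Galactic Center}

Integrating Eq.~\eqref{eq:main} over a sphere of radius $r$ gives, for $\gamma<3/2$,
\begin{equation}
\frac{L(<r)}{L_{\rm WIMP}(<r)}\le\frac{2e}{X_*}\,\frac{3-2\gamma}{3-\gamma}\left(\frac r{r_\odot}\right)^{\gamma}.
\label{eq:lum}
\end{equation}
Table~\ref{tab:gc} lists this ratio, together with the ratio of line-of-sight intensities derived in Appendix~\ref{app:integrals}. The injected spectrum is the same as for the reference WIMP, so the luminosity ratios apply to photons and $e^\pm$ alike. The suppression is stronger for the steeper cusp, which is where the constraint on the WIMP is most severe. No core in the DM distribution is needed to obtain it.

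\begin{table}[h]
\centering
\caption{Upper bounds on the decay-fed signal, relative to a WIMP with the same halo and the same local positron source.}
\label{tab:gc}
\vspace{2mm}
\begin{tabular}{|l|c|c|}
\hline
Quantity & $\gamma=1$ & $\gamma=1.2$\\ \hline
Luminosity within 1~kpc & $0.19$ & $0.090$\\
Luminosity within 100~pc & $0.019$ & $0.0057$\\
Prompt intensity $0.5^\circ$ from the center & $0.11$ & $0.037$\\ \hline
\end{tabular}
\end{table}

\subsubsection{Dwarf galaxies and the extragalactic background}

If a halo has escape speed below $v_k/2=100$~km/s, every daughter born in it is unbound, as in the mechanism of Ref.~\cite{hardy}. At leading order in $v_{\rm esc}/v_k$ the daughters stream out along straight lines. For an NFW dwarf with scale radius $r_s$, Appendix~\ref{app:integrals} then gives
\begin{equation}
\frac{L}{L_{\rm WIMP}}\le3\left(\frac{\pi\Gamma r_s}{2v_k}\right)^2\frac{\svs}{\svA}\simeq10^{-4}\left(\frac{r_s}{2~{\rm kpc}}\right)^2 .
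\label{eq:dwarf}
\end{equation}
Daughters from the surrounding Galactic halo have a comparable density and add a term of similar size. The primordial contribution in Eq.~\eqref{eq:primordial} is larger than both. We thus estimate that dwarfs are a few hundred times fainter than in LD2DM.

For the universe as a whole there is a bound that needs no assumption about halos or isotropy. Each decay supplies one daughter, and at most a fraction $B$ of the daughters annihilate visibly. The visible energy released up to any time therefore cannot exceed that of DM decaying with lifetime
\begin{equation}
\tau_{\rm eff}=(B\Gamma)^{-1}>3\times10^{26}~{\rm s}.
\label{eq:taueff}
\end{equation}
By Eq.~\eqref{eq:bench}, this is at most $1/(\eta\epsilon_\odot)\simeq2$ times the energy released by the reference decaying DM. No amount of substructure can raise it.

The actual emission should be much lower, because most of the DM is in unsaturated regions. As an estimate, take an NFW halo with concentration 10, $\rho_s=0.3~{\rm GeV/cm^3}$, $\sigma_v=150$~km/s and $n_S\simeq n_1$. Then $X\simeq2.4/[x(1+x)^2]$ with $x=r/r_s$, and the mass-weighted mean of $\min\{X,2\}$ is about $0.26$. Such a halo emits at most about half as much as with the reference decaying DM. Clusters emit less per unit mass, and small halos do not retain daughters. With roughly 40\% of the DM in halos that do retain them, we estimate a present cosmic emissivity below about $0.2$ times that of the reference decaying DM.

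\subsubsection{Energy deposition}

Before structure forms, the annihilating states make up at most a fraction $2f_0+\Gamma t$ of the DM. For $z\ge30$ we have $\Gamma t<7\times10^{-4}$. The effective cross-section throughout this period is therefore
\begin{equation}
\langle\sigma v\rangle_{\rm eff}\le(2f_0+\Gamma t)^2\svs\lesssim10^{-25}~{\rm cm^3/s}.
\end{equation}
This is below the Planck limit of $3.8\times10^{-25}~{\rm cm^3/s}$, even for $f_{\rm eff}=1$. At lower redshift, Eq.~\eqref{eq:taueff} bounds the decay-fed energy release. That lifetime is more than an order of magnitude above the CMB limit on decays. Unlike in Ref.~\cite{brr}, no model of the halo boost is needed for this contribution.

\subsubsection{Structure formation}

The Lyman-$\alpha$ forest and Milky Way satellite counts exclude lifetimes below about 30~Gyr for large recoils~\cite{wang,mau}. Weak lensing excludes the region with $\Gamma^{-1}\lesssim125$~Gyr and $v_k\gtrsim300$~km/s~\cite{bucko}. Our benchmark lies outside these regions. Only 9\% of the parents have decayed today, and the second recoil in $\chi_2'\to\chi_3\phi$ affects only part of that fraction. The splitting $\Delta m/m=7\times10^{-4}$ is five times the largest value allowed in Ref.~\cite{brr}.

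\section{Consistency of the toy model}
\label{sec:particle}

The three ingredients of Sec.~\ref{sec:scenario} are all that the halo bounds require. The following checks are specific to the toy model.

\begin{itemize}
\item \emph{Degeneracy.} The exchange symmetry $\chi_2\leftrightarrow\chi_2'$ is broken only by $y$, $y'$ and a mass splitting $\delta$, so a small $\delta$ is technically natural. Eq.~\eqref{eq:k} requires $\delta\ll m_\phi\vrel\sim10^{-4}$~eV. Coherent mixing is negligible if $\delta$ is much larger than the forward-scattering potential, $4\pi\alpha_hn_2/m_\phi^2\sim10^{-26}$~eV at the Sun. The value $\delta\sim10^{-9}$~eV satisfies both conditions.
\item \emph{Irreversibility.} Even at 100~pc from the center, $\nu^{-1}$ is hundreds of Myr. This is much longer than the $\chi_2'$ lifetime, so the reverse reaction is negligible.
\item \emph{Stability of the daughter.} The decay $\chi_2\to\chi_3\phi\phi$ proceeds through a virtual $\chi_2'$ at a rate of order $(\alpha_h/\pi)\ln(\Delta m/m_\phi)\,\Gamma'$. This corresponds to a lifetime above $10^5$~Gyr.
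\item \emph{Visible decays.} Since $\Delta m<m_s$, neither decay can emit an on-shell mediator. Emission of $\mu^+\mu^-$ through a virtual $s$ has a branching fraction below $g_\mu^2$, which is far below $B$ for $g_\mu\sim10^{-6}$.
\item \emph{Other daughter reactions.} Elastic scattering through $s$ has a cross-section of order $10^2/m_s^2$ or less, about five orders of magnitude below the sink. Bound-state formation by scalar emission from identical particles is suppressed by a relative factor of order $\alpha^2$~\cite{oncala}.
\item \emph{Dark radiation.} A real scalar that decouples above the weak scale gives $\Delta N_{\rm eff}\simeq0.03$. For $m_\phi=0.1$~eV it makes up less than $10^{-3}$ of the DM today.
\end{itemize}

The model is not free of tuning. It has two mass coincidences at the level of $7\times10^{-4}$, where the original model has one at $10^{-4}$. The light scalar masses are also not protected by a symmetry.

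\section{Summary and discussion}
\label{sec:summary}

Late decays were introduced to hide a large annihilation rate from the CMB. We have shown that they can also cap that rate in the densest regions of the present universe. Proposition~\ref{prop:upper} gives an optimal pointwise ceiling in any static potential. Combined with Proposition~\ref{prop:lower}, it shows that a halo which supplies the AMS-02 positrons can have its inner 100~pc at least 50 to 170 times fainter than for ordinary annihilation. The substructure boost is bounded as well, and the thermal relic density and CMB safety of LD2DM are retained.

The two propositions are exact consequences of Eq.~\eqref{eq:kinetic}. That equation assumes a static potential and isotropic daughters, and Table~\ref{tab:gc} further assumes the halo of Eq.~\eqref{eq:halo}. The primordial fraction, the total dwarf signal and the factor $0.2$ for the cosmic emissivity are estimates. Three questions remain open.

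\textbf{High-latitude gamma rays:} The mechanism does not reduce the emission of the smooth halo outside the solar circle. By Eq.~\eqref{eq:main}, that emission can exceed the WIMP value by up to a factor $e^{X_\odot/X_*}$. The constraint raised in Ref.~\cite{laletin} therefore still applies, and we do not claim that the scenario passes a global gamma-ray fit.

\textbf{The positron spectrum:} We matched the source at the Sun and did not repeat the propagation fit. The source falls more slowly with radius than $\rho^2$. This should mainly affect the lowest-energy positrons, which travel farthest.

\textbf{Morphology:} The scenario predicts a signal that traces $\rho$ in the inner Galaxy and $\rho^2$ in the outer halo, with almost no emission from dwarfs. Testing this with gamma-ray data needs a template that interpolates between the two laws, for which Eq.~\eqref{eq:ceiling} provides an upper envelope.

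\appendix

\section{The power-law halo}
\label{app:halo}

We prove Proposition~\ref{prop:lower}. At fixed $E$ in the potential of Eq.~\eqref{eq:halo}, we have $r=\exp[(E-v^2/2)/v_c^2]$. The phase-space measure is then proportional to $r^3d^3v\propto e^{-bv^2/2}d^3v$, with $b=3/v_c^2$. Thus $\langle\cdot\rangle_E$ is a Gaussian average over velocity, with variance $1/b$ in each component. Write $\beta_1=\gamma/v_c^2=1/\sigma_v^2$.

\textbf{Part (a).} For a recoil $\mathbf v_k$,
\[
f_1(\mathbf x,\mathbf v-\mathbf v_k)=f_1(E)\,e^{-\beta_1v_k^2/2}\,e^{\beta_1\mathbf v\cdot\mathbf v_k}.
\]
The last factor averages to $e^{\beta_1^2v_k^2/2b}$. The product of the two exponentials is $\eta$.

\textbf{An auxiliary average.} Suppose that $G\propto e^{-\beta E}$ with $\beta<b$. Then Eq.~\eqref{eq:shell} gives
\begin{equation}
\frac{\langle\nu\rangle_E}{4\pi kG(E)}
=\frac{\int_0^\infty dv\,v\,e^{-(b-\beta)v^2/2}\int_0^vdv'\,e^{-\beta v'^2/2}}{\int_0^\infty dv\,v^2e^{-bv^2/2}}
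=\frac{b}{b-\beta}.
\label{eq:aux}
\end{equation}
The last step follows by integrating the numerator and the denominator by parts.

\textbf{Part (b).} Let $\nu_S$ denote $\nu$ with $f$ replaced by $S$. Eq.~\eqref{eq:kinetic} implies $f\le\Gamma tS$, and hence $\nu\le\Gamma t\,\nu_S$. Integrating Eq.~\eqref{eq:kinetic} in time and applying Jensen's inequality,
\begin{equation}
f\ge\Gamma S\int_0^tdt'\,e^{-\Gamma\langle\nu_S\rangle_E(t^2-t'^2)/2}
\ge\Gamma tS\,e^{-\Gamma t^2\langle\nu_S\rangle_E/3}.
\end{equation}
We insert this bound for both particles in $R=k\iint ff'/\vrel$. A second use of Jensen's inequality, with weight $SS'/\vrel$, gives
\begin{equation}
R\ge\Gamma n_S\,X\,\exp\!\big(-\tfrac23\Gamma t^2\bar\nu\big),
\label{eq:Rlow}
\end{equation}
where $\bar\nu$ is the mean of $\langle\nu_S\rangle_E$ with that weight.

For a Maxwellian source, $4\pi kG_S=\sqrt2\,kn_S\langle\vrel^{-1}\rangle_S\,e^{-v^2/2\sigma_v^2}$. Multiplying one Maxwellian by $e^{-v^2/2\sigma_v^2}$ reduces its normalization by $2^{-3/2}$. It also changes the variance of the relative velocity from $2\sigma_v^2$ to $3\sigma_v^2/2$. The weighted mean of $e^{-v^2/2\sigma_v^2}$ is therefore $2^{-3/2}\sqrt{4/3}=1/\sqrt6$. Using Eq.~\eqref{eq:aux} with $\beta=\beta_1$, we find
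\[
\Gamma t^2\bar\nu=\frac{X}{\sqrt3\,(1-\gamma/3)} .
\]
The exponent in Eq.~\eqref{eq:Rlow} is then $-X/X_*$.

\textbf{Part (c).} By Eq.~\eqref{eq:Gbound}, at all times
\[
G\le G_\infty\equiv(\Gamma G_S/2\pi k)^{1/2}\propto e^{-\beta_1E/2}.
\]
The last form of Eq.~\eqref{eq:shell} is monotonic in $G$, so Eq.~\eqref{eq:aux} with $\beta=\beta_1/2$ gives $\langle\nu\rangle_E\le4\pi kG_\infty/(1-\gamma/6)$. Since $\Gamma S=2\pi k\beta_1G_\infty^2$, Eq.~\eqref{eq:kinetic} implies
\[
\liminf_{t\to\infty}f\ge(1-\gamma/6)\,\beta_1G_\infty/2 .
\]
Integrating over energy with Fatou's lemma gives $\liminf G\ge(1-\gamma/6)G_\infty$. The claim follows from Eq.~\eqref{eq:moments}. \qed

\section{Line-of-sight and dwarf integrals}
\label{app:integrals}

\textbf{Galactic Center.} Consider a line of sight at angle $\psi$ from the center, and measure intensities in units of $Q_\odot r_\odot$. We use the linear bound in Eq.~\eqref{eq:main} inside the solar circle and the quadratic bound outside it. For $\gamma=1$ and small $\psi$,
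\begin{equation}
I_{\rm WIMP}=\frac{\pi-\psi}{\sin\psi},\qquad
I\le\frac{4e}{X_*}\,{\rm arsinh}(\cot\psi)+e .
\end{equation}
At $\psi=0.5^\circ$ these are $359$ and $36.8$.

For $1<\gamma<3/2$, define $c(p)=\sqrt\pi\,\Gamma_{\rm E}(\frac{p-1}2)/\Gamma_{\rm E}(\frac p2)$, where $\Gamma_{\rm E}$ is Euler's function. At small $\psi$,
\begin{equation}
I_{\rm WIMP}\simeq c(2\gamma)\,\psi^{1-2\gamma},\qquad
I\lesssim\frac{2e}{X_*}\left[c(\gamma)\,\psi^{1-\gamma}-\frac2{\gamma-1}\right]+\frac e{2\gamma-1}.
\end{equation}
For $\gamma=1.2$ and $\psi=0.5^\circ$ these are $1.9\times10^3$ and $69$.

\textbf{Dwarfs.} Neglecting removal, daughters that stream freely have the density
\begin{equation}
n_2(\mathbf x)=\frac{\Gamma}{4\pi v_k}\int d^3x'\,\frac{n_1(\mathbf x')}{|\mathbf x-\mathbf x'|^2}.
\end{equation}
In Fourier space this is $\tilde n_2=(\pi\Gamma/2v_k)\,\tilde n_1/q$. Parseval's theorem gives
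\begin{equation}
\int d^3x\,n_2^2=\left(\frac{\pi\Gamma}{2v_k}\right)^2\iint d^3x\,d^3x'\,\frac{n_1(\mathbf x)\,n_1(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}.
\end{equation}
For $n_1=n_s/[x(1+x)^2]$ with $x=r/r_s$, the double integral equals $4\pi n_s^2r_s^5$, while $\int d^3x\,n_1^2=4\pi n_s^2r_s^3/3$. Taking the ratio and using $\sigma_{4\mu}\vrel\le\svs$ gives Eq.~\eqref{eq:dwarf}.

\end{document}
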